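# Robust synchrony in hypernetworks: one test point is enough

Claude

*Autonomous unpublished manuscript*

## Abstract

Von der Gracht, Nijholt and Rink proved that a partition of a hypernetwork of order $k$ is balanced precisely when its synchrony space is robust, and that polynomial admissible maps of degree at most $\frac{k(k+1)}{2}$ suffice to decide this. We give a short, self-contained proof of their theorem. For any unbalanced partition we write down one admissible map, built from a product of binomial coefficients, and one synchronous integer point whose image is not synchronous. The argument needs no induction and no combinatorial lemma. We also include a brief proof of their result that the degree is optimal.

## 1. Introduction

**Summary of the main results.** A synchrony pattern is called robust if it is preserved by every system with a given interaction structure. For pairwise interactions, robustness can be tested on linear systems. The main theorem of [7] says that when up to $k$ cells act jointly on a target, it can be tested on polynomial systems of degree at most $\frac{k(k+1)}{2}$, however many cells and clusters there are. This note

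- proves that theorem in full, for arbitrary types of vertices and hyperedges, repeated sources and internal phase spaces of any dimension (Theorem 3.1), reducing its difficult implication to the evaluation of one polynomial at one point;
- observes that the same proof gives a smaller degree when there are at most $k$ clusters (Remark 3.3), and recovers the optimality of the general bound (Theorem 4.2).

The method can already be seen in the opening example of [7].

**Example 1.1.** Let three cells with states $x_0,x_1,x_2\in\mathbb R$ drive two further cells according to

$$
\begin{aligned}
\dot y_0&=Q(x_0,x_1)+Q(x_1,x_2)+Q(x_2,x_0),\\
\dot y_1&=Q(x_0,x_2)+Q(x_1,x_0)+Q(x_2,x_1).
\end{aligned}
$$

Take the cubic $Q(X_1,X_2)=\binom{X_1}{1}\binom{X_2}{2}=\frac12X_1X_2(X_2-1)$ and the point $(x_0,x_1,x_2)=(0,1,2)$. At non-negative integers, $Q$ vanishes unless $X_1\ge1$ and $X_2\ge2$. Of the six terms above, only $Q(x_1,x_2)=1$ survives. Hence $\dot y_0-\dot y_1=1$, and the space $\{y_0=y_1\}$ is not invariant.

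**Background.** For coupled cell networks, the equivalence of balance and robust synchrony is due to Stewart, Golubitsky and Pivato [10] and to Golubitsky, Stewart and Török [6]. Aguiar, Bick and Dias [1] obtained a version for hypergraphs with additive coupling that is symmetric in the sources of each hyperedge. Related models are studied in [3, 9]. The formalism used here has ordered sources. It was introduced, together with the degree bound, in [7], and its consequences for bifurcations are developed in [8]. The only earlier proof of the bound that we know is the original one.

We keep two ideas from that proof: balance is expressed by counting hyperedges according to the colours of their sources, and the test maps are sums over hyperedges of one type. In [7] the summands are monomials indexed by permutations. Different colour sequences can then produce the same monomial on the synchrony space, and most of the work goes into resolving these coincidences. This involves an ordering of sequences by colour multiplicities, a notion of permutations "attuned" to a sequence, a lemma proved by descending through the colours, and a recursion that recovers the counts.

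All of these steps are absent here. We still use an extremal sequence, but we adapt both the polynomial and the point to it, so that every competing term is zero. The products of binomial coefficients that we use are the classical Newton basis for interpolation on a grid (see, e.g., [4, 5]). Isolating an extremal term is likewise a standard device in the polynomial method; compare the triangular criterion in [2]. Our contribution is the choice of point in (3.1), which makes this device work in degree at most $\frac{k(k+1)}2$. No result from the literature is used in the proofs.

**Structure of the article.** Section 2 contains the definitions. Section 3 states and proves the main theorem. Section 4 treats the examples that make the degree optimal.

## 2. Hypernetworks, admissible maps and colourings

The three definitions in this section are those of [7].

**Definition 2.1.** A *hypernetwork* $\mathbf N=(V,H,s,t)$ has finite sets $V$ of vertices and $H$ of hyperedges. Each $h\in H$ has a target $t(h)\in V$ and an ordered list of sources $s(h)=(s_1(h),\dots,s_m(h))\in V^m$, in which repetitions are allowed. We call $m$ the *order* of $h$, and the largest such $m$ the *order* of $\mathbf N$. Vertices and hyperedges carry *types*, subject to two rules.

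1. Hyperedges of equal type have the same order, targets of equal type, and $i$-th sources of equal type for every $i$.
2. For vertices $v,w$ of equal type there is a type-preserving bijection $t^{-1}(v)\to t^{-1}(w)$.

Fix for each vertex $v$ a phase space $\mathbb R^{n_v}$, where $n_v\geq 1$ depends only on the type of $v$. For $x=(x_v)_{v\in V}\in\bigoplus_v\mathbb R^{n_v}$ write $\mathbf x_{s(h)}=(x_{s_1(h)},\dots,x_{s_m(h)})$.

**Definition 2.2.** A map $f$ from $\bigoplus_v\mathbb R^{n_v}$ to itself is *admissible* if its components have the form
$$f_v(x)=F_v\big((\mathbf x_{s(h)})_{h\in t^{-1}(v)}\big),$$
where the *response functions* $F_v$ satisfy the identity
$$F_w\big((\mathbf X_h)_{h\in t^{-1}(w)}\big)=F_v\big((\mathbf X_{\alpha(h)})_{h\in t^{-1}(v)}\big)\tag{2.1}$$
for all $v,w$ of equal type and all type-preserving bijections $\alpha\colon t^{-1}(v)\to t^{-1}(w)$.

**Example 2.3.** Let $\theta$ be a hyperedge type of order $m$, and let $Q$ be a real polynomial in $m$ variables. Write $(x_u)_1$ for the first coordinate of $x_u$, and $e_1$ for the first unit vector of any of the phase spaces. Put
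$$f^{\theta,Q}_v(x)=\sum_{\substack{h\in t^{-1}(v)\\ h\text{ of type }\theta}}Q\big((x_{s_1(h)})_1,\dots,(x_{s_m(h)})_1\big)\,e_1 \qquad (v\in V).\tag{2.2}$$
A type-preserving bijection only reindexes this sum, so (2.1) holds. Thus $f^{\theta,Q}$ is a polynomial admissible map of degree at most $\deg Q$.

Now let $P=\{V_1,\dots,V_C\}$ be a partition of $V$ that refines the partition into vertex types. We say that the vertices in $V_c$ have *colour* $c$. The *synchrony space* of $P$ is
$$\operatorname{Syn}_P=\{x : x_v=x_w\text{ whenever }v\text{ and }w\text{ have the same colour}\}.$$
It is *invariant* under $f$ if $f(\operatorname{Syn}_P)\subset\operatorname{Syn}_P$, and *robust* if it is invariant under every admissible map. The *signature* of a hyperedge of order $m$ is the list $b=(b_1,\dots,b_m)\in\{1,\dots,C\}^m$ of the colours of its sources.

**Definition 2.4.** The partition $P$ is *balanced* if for all vertices $v,w$ of the same colour there is a bijection $t^{-1}(v)\to t^{-1}(w)$ that preserves both type and signature.

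Let $N^\theta_v(b)$ be the number of hyperedges with target $v$, type $\theta$ and signature $b$. Finite sets are in bijection exactly when they have the same size. So $P$ is balanced if and only if
$$N_v^\theta(b)=N_w^\theta(b)\quad\text{for all }\theta,\ b\text{ and all }v,w\text{ of the same colour.}\tag{2.3}$$

## 3. Detecting unbalanced partitions

**Theorem 3.1** (von der Gracht, Nijholt and Rink [7, Theorem 4.1]). *For a hypernetwork of order $k$ and a partition $P$ of its vertices that refines the vertex types, the following statements are equivalent.*

- *i) $P$ is balanced.*
- *ii) $\operatorname{Syn}_P$ is robust.*
- *iii) Every polynomial admissible map of degree at most $\frac{k(k+1)}2$ leaves $\operatorname{Syn}_P$ invariant.*

Statement *iii)* is a special case of *ii)*, so two implications remain. The first is the usual verification, as in [7].

*Proof of Theorem 3.1, i) ⟹ ii).* Let $f$ be admissible, let $x\in\operatorname{Syn}_P$, and let $v,w$ have the same colour. Take a bijection $\alpha\colon t^{-1}(v)\to t^{-1}(w)$ as in Definition 2.4. It preserves signatures, so $\mathbf x_{s(\alpha(h))}=\mathbf x_{s(h)}$ for all $h\in t^{-1}(v)$. Now (2.1) gives $f_w(x)=f_v(x)$. ∎

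For the second implication we use the polynomial $\binom Xr=X(X-1)\cdots(X-r+1)/r!$. It has degree $r$, vanishes at $X=0,\dots,r-1$, and equals $1$ at $X=r$.

*Proof of Theorem 3.1, iii) ⟹ i).* Suppose that $P$ is not balanced. By (2.3), there are vertices $v,w$ of the same colour and a hyperedge type $\theta$, of order $m\le k$, for which $d=N_v^\theta-N_w^\theta$ is not identically zero. Among the signatures $a$ with $d(a)\ne0$, choose one for which $a_1+\dots+a_m$ is largest. For each colour $c$, let $z(c)$ be the number of distinct entries of $a$ that are at most $c$, and define $Q$ accordingly:
$$z(c)=\#\big(\{a_1,\dots,a_m\}\cap\{1,\dots,c\}\big),\qquad Q(X_1,\dots,X_m)=\prod_{i=1}^m\binom{X_i}{z(a_i)}.\tag{3.1}$$

If the entries of $a$ are listed in non-decreasing order, then $z$ takes a value of at most $j$ on the $j$-th of them. Hence
$$\deg Q=\sum_{i=1}^m z(a_i)\le1+2+\dots+m\le\frac{k(k+1)}2 .$$

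Let $b\ne a$ be a signature with $d(b)\neq0$. Its sum does not exceed that of $a$, so $b_i<a_i$ for some $i$. Then $z(b_i)<z(a_i)$, because $z(a_i)$ counts everything that $z(b_i)$ counts, and $a_i$ as well. The $i$-th factor of $Q(z(b_1),\dots,z(b_m))$ is therefore zero. On the other hand, $Q(z(a_1),\dots,z(a_m))=1$.

Define $x\in\operatorname{Syn}_P$ by giving every vertex of colour $c$ the state $z(c)e_1$. Grouping the terms of (2.2) by signature, we obtain
$$f^{\theta,Q}_v(x)-f^{\theta,Q}_w(x)=\sum_b d(b)\,Q\big(z(b_1),\dots,z(b_m)\big)\,e_1=d(a)\,e_1\neq0 .$$
So $f^{\theta,Q}(x)\notin\operatorname{Syn}_P$, and *iii)* fails. ∎

**Example 3.2.** Suppose that $C=9$ and that the chosen signature is $a=(7,4,7)$. Then
$$(z(1),\dots,z(9))=(0,0,0,1,1,1,2,2,2),\qquad Q=\binom{X_1}{2}\binom{X_2}{1}\binom{X_3}{2},$$
so $Q$ has degree $5$. The choice $z(c)=c$ would also isolate $a$, but in degree $18$. The degree in the proof is bounded independently of $C$ because $z$ increases only at the colours that occur in $a$.

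**Remark 3.3.** In (3.1) one may replace $\{1,\dots,c\}$ by $\{2,\dots,c\}$, which is empty for $c=1$. Indeed, $b_i<a_i$ forces $a_i\ge2$, so $z(a_i)$ still counts $a_i$ and the proof is unchanged, with $\binom X0=1$. We now also have $z\le C-1$. For a partition with $C$ colours, the degree in *iii)* can therefore be replaced by
$$\sum_{j=1}^k\min(j,C-1).$$
This is smaller than $\frac{k(k+1)}2$ when $C\le k$. For example, degree $k$ suffices for two colours.

## 4. Examples that attain the bound

For completeness, we show that $\frac{k(k+1)}{2}$ is the best bound that depends on $k$ alone. Both the construction and the statement are from [7, Section 5]. The proof there uses divisibility by the Vandermonde product. We use the equally classical fact that each monomial of an alternating polynomial has distinct exponents.

**Definition 4.1.** Let $k\geq2$, and take a hypernetwork whose vertices $v_0,\dots,v_k$ all have one type. Its *augmentation* is formed as follows. Add two vertices $w_0,w_1$ of a new type, each with a self-loop, the two loops sharing a new type. Then add hyperedges $h_\sigma$ of one further new type, indexed by the permutations $\sigma$ of $\{0,\dots,k\}$. The sources of $h_\sigma$ are $(v_{\sigma(1)},\dots,v_{\sigma(k)})$. Its target is $w_0$ if $\sigma$ is even and $w_1$ if $\sigma$ is odd.

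If the original hypernetwork has order at most $k$, its augmentation has order $k$. Take all phase spaces to be $\mathbb R$. Write $x_j$ and $y_j$ for the states of $v_j$ and $w_j$, and put $\mathbf x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(k)})$. The new components of an admissible map are
$$f_{w_0}=F\big(y_0,(\mathbf x_\sigma)_{\sigma\text{ even}}\big),\qquad f_{w_1}=F\big(y_1,(\mathbf x_\sigma)_{\sigma\text{ odd}}\big),$$
where $F$ is symmetric in its $\frac{(k+1)!}{2}$ arguments from $\mathbb R^k$.

**Theorem 4.2** ([7]). *The space $\{y_0=y_1\}$ is invariant whenever $F$ is a polynomial of degree less than $\frac{k(k+1)}2$. It fails to be invariant for some polynomial $F$ of degree $\frac{k(k+1)}2$.*

*Proof.* Invariance is equivalent to the vanishing of the polynomial
$$\Delta(y,x)=F\big(y,(\mathbf x_\sigma)_{\sigma\text{ even}}\big)-F\big(y,(\mathbf x_\sigma)_{\sigma\text{ odd}}\big).$$
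Swapping two variables $x_i$ and $x_j$ exchanges the even and the odd family, and so turns $\Delta$ into $-\Delta$. A monomial with equal exponents in $x_i$ and $x_j$ is fixed by this swap, so its coefficient in $\Delta$ is zero. Every monomial of $\Delta$ thus has pairwise distinct exponents in $x_0,\dots,x_k$, and hence degree at least $0+1+\dots+k$. Since $\deg\Delta\le\deg F$, the first claim follows.

For the second claim, take the map (2.2) with $\theta$ the type of the $h_\sigma$ and with $Q=\prod_{i=1}^k\binom{X_i}{i}$, which has degree $\frac{k(k+1)}2$. At the point $x_j=j$, the term $Q(\mathbf x_\sigma)$ vanishes unless $\sigma(i)\ge i$ for all $i$, that is, unless $\sigma$ is the identity. Hence $\Delta=1$ at this point. ∎
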